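\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\NS}{\mathcal N}
\newcommand{\SU}{\mathcal S}
\newcommand{\SVir}{\mathrm{SVir}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\lb}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}

\title{Classification of $N=1$ Superconformal Minimal Models\\
and of Two-dimensional Superconformal Nets with $c<3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Neveu-Schwarz modular invariants of all the $N=1$ superconformal minimal models $SM(p,q)$, unitary or not. We assume only invariance under the theta subgroup, non-negative integer multiplicities and uniqueness of the vacuum. Every invariant comes from a pair of $A$-$D$-$E$ diagrams with Coxeter numbers $p$ and $q$, and there are three series and four exceptional families. The Ramond partition function then automatically has non-negative integer coefficients. We next consider two-dimensional superconformal nets of von Neumann algebras with both central charges less than $3/2$ and minimal $\mu$-index. The two central charges must agree, and the isomorphism classes of these nets correspond bijectively to the invariants of the unitary models.
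\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A conformal field theory in two dimensions is assembled from two chiral halves. The chiral symmetry determines which representations are available, but it does not say how the left and right ones are paired. The pairing is recorded by a matrix of multiplicities, and consistency on a torus requires this matrix to commute with an action of the modular group.

For the simplest symmetries this requirement can be solved. Cappelli, Itzykson and Zuber \cite{CIZ} showed that the solutions for $SU(2)$ are labelled by $A$-$D$-$E$ Dynkin diagrams, and those for the Virasoro minimal models, unitary or not, by pairs of such diagrams. Operator Algebras later gave the corresponding statement about the theories themselves: Kawahigashi and Longo \cite{KL2} classified the maximal two-dimensional local conformal nets with $c<1$ and parity symmetry by the same pairs.

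When Fermi fields are present the torus carries a spin structure. The local fields span the Neveu-Schwarz sector, whose partition function is invariant only under the subgroup $\Gamma_\theta$ generated by $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+2$. This is a weaker condition than modular invariance, and it contains no assumption on the Ramond multiplicities. Results on modular invariants therefore do not apply to it directly.

The basic examples are the $N=1$ superconformal minimal models $SM(p,q)$. They are unitary when $|p-q|=2$. For this discrete series the partition functions were listed by Cappelli \cite{Ca}; see also \cite{Ka}. Gannon and Walton \cite{GW} proved completeness for odd $p$, and they report, without details, having treated the corresponding $SU(2)^3$ problem for even $p$. Carpi, Kawahigashi and Longo \cite{CKL} determined the possible chiral extensions and classified the superconformal nets on the circle with $c<3/2$. Much less is known outside the discrete series. Lee and Sun \cite{LS} point this out and find several non-diagonal $\Gamma_\theta$-invariants, but we know of no classification.

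Our first aim is to solve the problem for every pair $(p,q)$. We prove in Theorem \ref{main} that each $\Gamma_\theta$-invariant partition function has the form
\[
\frac12\sum Z^{G_1}_{rr'}\,Z^{G_2}_{ss'}\;\chi_{r,s}\,\overline{\chi_{r',s'}}\ ,
\]
where $Z^{G_1}$ and $Z^{G_2}$ are $SU(2)$ invariants and $(G_1,G_2)$ is one of the pairs in Table \ref{list}. For the unitary models we recover the known list, which we do not claim as new. What is new is the non-unitary case, and the fact that no hypothesis on the Ramond sector is needed.

Several of our tools come from the work of Gannon. We pass to a positive $S$-matrix by a Galois automorphism, as in \cite{G3,BG}. We use the parity rule \cite{CG,RTW}, which is also the main tool in \cite{GW,CKL}, and we quote an arithmetic lemma from \cite{G2}. Once the vacuum row is known, we regard the invariant as a probability measure on pairs of labels. A vanishing variance then shows that one of the two Kac indices is preserved. This reduces the problem to the theorem of \cite{CIZ}, except for one family that we treat directly.

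We then turn to nets. In Theorem \ref{nets} we show that each invariant of a unitary model is realised by exactly one two-dimensional superconformal net, and that there are no other such nets with minimal $\mu$-index and central charges below $3/2$. This is the supersymmetric counterpart of \cite{KL2}.

\section{Neveu-Schwarz modular invariants}

In this section we state the problem, put it in a normal form and construct the solutions.

\subsection{The $N=1$ minimal models}

Let $p,q\ge2$ be integers of the same parity such that $t=(q-p)/2$ is coprime to $p$. The model $SM(p,q)=SM(q,p)$ has central charge $c=\frac32\big(1-2(p-q)^2/pq\big)$. After exchanging $p$ and $q$ if necessary, we are in one of the following situations.
\begin{description}
\item[\textnormal{\textsc{Odd case}:}] $p$ and $q$ are odd and coprime.
\item[\textnormal{\textsc{Even case}:}] $p\equiv0$ and $q\equiv2 \pmod 4$, and $\gcd(p/2,q/2)=1$.
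\end{description}
The Kac table is $K=\{(r,s):0<r<p,\ 0<s<q\}$. Let $K_0$ be the subset where $r-s$ is even, and $K_1$ its complement. The flip $F(r,s)=(p-r,q-s)$ has no fixed point in $K_0$. The irreducible Neveu-Schwarz representations are labelled by $\I=K_0/F$. We write $\lb{r,s}$ for the class of $(r,s)$, and $0=\lb{1,1}$ for the vacuum.

With $z=e^{2\pi i\tau}$, put
\[
\vartheta_{r,s}(\tau)=\sum_{n\in\Z}\Big(z^{(2pqn+qr-ps)^2/8pq}-z^{(2pqn+qr+ps)^2/8pq}\Big).
\]
The Neveu-Schwarz characters are
\[
\chi_{r,s}=\frac{\eta(\tau)}{\eta(\tau/2)\eta(2\tau)}\,\vartheta_{r,s},\qquad (r,s)\in K_0 .
\]
They depend only on $\lb{r,s}$ and are linearly independent. The lowest weights are
\begin{equation}\label{weights}
h_{r,s}=\frac{(r-s)^2}{8}+\frac t4\Big(\frac{r^2}{p}-\frac{s^2}{q}\Big)-\frac{t^2}{2pq}\ .
\end{equation}
By Poisson summation (see e.g.\ \cite{EH}), the transformations $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+2$ act on the characters by the following matrices, the second up to a constant phase:
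\[
S^{t}_{\lb{r,s},\lb{r',s'}}=\frac{4}{\sqrt{pq}}\sin\frac{\pi t rr'}{p}\,\sin\frac{\pi t ss'}{q},
\qquad
D^{t}=\mathrm{diag}\ \exp\Big(\pi i t\Big(\frac{r^2}p-\frac{s^2}q\Big)\Big).
\]
An \emph{invariant} of $SM(p,q)$ is a matrix $N=(N_{xy})_{x,y\in\I}$ of non-negative integers, with $N_{00}=1$, that commutes with $S^t$ and $D^t$. The commutation relations say precisely that $\sum N_{xy}\chi_x\overline{\chi_y}$ is $\Gamma_\theta$-invariant.

Let $S$ and $D$ be the matrices obtained by writing $1$ in place of $t$ in these formulae, while keeping $p$ and $q$.

\begin{lemma}\label{shuffle}
A rational matrix commutes with $S^t$ and $D^t$ if and only if it commutes with $S$ and $D$.
\end{lemma}

\begin{proof}
If $t$ is even we are in the odd case. Replacing $t$ by $t+pq$ then changes neither matrix, because $r\equiv s\pmod 2$. So we may assume that $t$ is coprime to $2pq$. Write $\zeta_n=e^{2\pi i/n}$. The automorphism $\zeta_{2pq}\mapsto\zeta_{2pq}^{\,t}$ of $\Q(\zeta_{2pq})$ sends $\sqrt{pq}\,S$ to $\sqrt{pq}\,S^t$ and $D$ to $D^t$.
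\end{proof}

From now on we work with $S$ and $D$. The advantage is that $S_{0x}>0$ for all $x$.

\subsection{The $A$-$D$-$E$ invariants}

For $n\ge2$ and $0<a,b<n$, let $S^{(n)}_{ab}=\sqrt{2/n}\,\sin(\pi ab/n)$. This matrix is symmetric and orthogonal, and
\begin{equation}\label{flip}
S^{(n)}_{n-a,b}=(-1)^{b+1}S^{(n)}_{ab}.
\end{equation}
We shall use the theorem of \cite{CIZ} in the following form. Suppose that a matrix $Z$ of non-negative integers commutes with $S^{(n)}$, has $Z_{11}=1$, and has $Z_{ab}=0$ unless $a^2\equiv b^2\pmod{4n}$. Then $Z$ is the coefficient matrix $Z^G$ of one of the forms below, and all these matrices have the stated properties.
\begin{align*}
A_{n-1}&:\ \textstyle\sum_a|x_a|^2, && n\ge2,\\
D_{n/2+1}&:\ \textstyle\sum_{a\ \mathrm{odd}}|x_a|^2+\sum_{a\ \mathrm{even}}x_a\bar x_{n-a}, && n=8,12,16,\dots,\\
D_{n/2+1}&:\ \textstyle\sum_{a\ \mathrm{odd},\,a<n/2}|x_a+x_{n-a}|^2+2|x_{n/2}|^2, && n=6,10,14,\dots,\\
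E_6&:\ |x_1+x_7|^2+|x_4+x_8|^2+|x_5+x_{11}|^2, && n=12,\\
E_7&:\ \textstyle\sum_{a=1,5,7}|x_a+x_{18-a}|^2+|x_9|^2\\
&\qquad+(x_3+x_{15})\bar x_9+x_9(\bar x_3+\bar x_{15}), && n=18,\\
E_8&:\ |x_1+x_{11}+x_{19}+x_{29}|^2+|x_7+x_{13}+x_{17}+x_{23}|^2, && n=30 .
\end{align*}
In every case $Z^G_{n-a,n-b}=Z^G_{ab}$, and $Z^G_{ab}=0$ unless $a\equiv b\pmod 2$.

Given diagrams $G_1$ and $G_2$ with $n=p$ and $n=q$ respectively, define
\begin{equation}\label{NG}
N(G_1,G_2)_{\lb{r,s},\lb{r',s'}}=Z^{G_1}_{rr'}Z^{G_2}_{ss'}+Z^{G_1}_{r,p-r'}Z^{G_2}_{s,q-s'}\ .
\end{equation}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|l|c|}\hline
$(G_1,G_2)$ & Condition & Type\\ \hline
$(A_{p-1},A_{q-1})$ & none & (a), or (b) if $q=2$\\ \hline
$(D_{p/2+1},A_{q-1})$ & even case, $p\ge8$, $q\ge6$ & (a)\\ \hline
$(A_{p-1},D_{q/2+1})$ & even case, $q\ge6$ & (b)\\ \hline
$(A_{p-1},E_7)$ & even case, $q=18$ & (b)\\ \hline
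$(A_{p-1},E_8)$ & even case, $q=30$ & (b)\\ \hline
$(E_6,A_{q-1})$ & even case, $p=12$ & (c), or (d) if $q=2$\\ \hline
$(E_6,D_{q/2+1})$ & even case, $p=12$, $q\ge10$ & (d)\\ \hline
\end{tabular}
\caption{The invariants of $SM(p,q)$. The types are defined in Proposition \ref{types}.}
\label{list}
\end{center}
\end{table}

\begin{lemma}\label{exist}
The matrix $S$ is symmetric and orthogonal. The matrices $N(G_1,G_2)$ in Table \ref{list} are distinct invariants.
\end{lemma}

\begin{proof}
By \eqref{flip}, the matrix $\Sigma=S^{(p)}\otimes S^{(q)}$ on $\R^K$ intertwines $F$ with the diagonal matrix $(-1)^{r-s}$. Hence it preserves the space $\mathcal V$ of $F$-invariant vectors supported in $K_0$. In the orthonormal basis $(e_x+e_{Fx})/\sqrt2$ of $\mathcal V$, its restriction is $S$.

The matrix $Z^{G_1}\otimes Z^{G_2}$ also preserves $\mathcal V$, and its restriction is \eqref{NG}. So \eqref{NG} commutes with $S$ and $D$. Its vacuum entry is $1$, because $Z^{G_1}_{1,p-1}=0$ when $p$ is odd or divisible by $4$.

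The vacuum rows separate the entries of the table, with two exceptions. The pairs $(A,A)$ and $(D,A)$ differ in the row $\lb{2,2}$, and the pairs $(A,D)$ and $(A,E_7)$ differ in the row $\lb{1,3}$.
\end{proof}

\subsection{First consequences of positivity}

Put $[a]_n=\sin(\pi a/n)/\sin(\pi/n)$. This is invariant under $a\mapsto n-a$ and strictly increasing for $1\le a\le n/2$. Set
\[
d_{\lb{r,s}}=S_{0,\lb{r,s}}/S_{00}=[r]_p[s]_q,\qquad \varphi_a(x)=S_{ax}/S_{0x}.
\]
In the even case we call $\lb{r,s}$ \emph{odd} or \emph{even} according to the common parity of $r$ and $s$. We also put $J\lb{r,s}=\lb{r,q-s}=\lb{p-r,s}$, and we write $J$ for the label $J0$. By \eqref{flip}, $\varphi_J$ is $1$ on odd labels and $-1$ on even labels, and $\varphi_{Ja}=\varphi_J\varphi_a$. If $q=2$, all labels are odd and $J=0$.

Let $N$ be an invariant. Its transpose is also an invariant, so each statement about rows has a counterpart for columns. The numbers $m_{xy}=S_{0x}N_{xy}S_{0y}$ are non-negative, and $N=SNS$ gives
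\begin{equation}\label{moments}
N_{ab}=\sum_{x,y}m_{xy}\,\varphi_a(x)\varphi_b(y).
\end{equation}
Taking $a=b=0$, we see that $m$ is a probability measure on $\I\times\I$. From $NS=SN$ we get
\begin{equation}\label{rowsum}
\sum_y N_{xy}\,d_y=\frac1{S_{00}}\sum_yS_{xy}N_{y0}\ .
\end{equation}
Thus the right hand side is non-negative, and it vanishes if and only if the row $x$ is zero. For $x=0$ we obtain
\begin{equation}\label{index}
\sum_yN_{0y}\,d_y=\sum_yN_{y0}\,d_y .
\end{equation}

\begin{lemma}\label{current}
In the even case $N_{J0}\le1$. If $N_{J0}=1$, then all even rows of $N$ are zero and $N_{Jx,y}=N_{xy}$ for all $x,y$.
\end{lemma}

\begin{proof}
By \eqref{moments}, $N_{J0}$ is the mean of $\varphi_J(x)=\pm1$. It equals $1$ only if $\varphi_J(x)=1$ on the support of $m$. Now apply \eqref{moments} with $Ja$ in place of $a$.
\end{proof}

The next lemma lets us pass from a single entry of $N$ to its whole support.

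\begin{lemma}\label{variance}
In the even case, let $(a,a')$ be either $(\lb{3,1},\lb{5,1})$ with $p\ge8$, or $(\lb{1,3},\lb{1,5})$ with $q\ge10$. Suppose that neither $a$ nor $a'$ occurs in the vacuum row or in the vacuum column of $N$. If $b\in\{a,Ja\}$ and $N_{ab}=1$, then
\[
N_{xy}\neq0\ \Longrightarrow\ \varphi_a(x)=\varphi_b(y).
\]
\end{lemma}

\begin{proof}
We have $\varphi_a(\lb{r,s})=1+2\cos(2\pi r/p)$ in the first case and $\varphi_a(\lb{r,s})=1+2\cos(2\pi s/q)$ in the second. In both cases $\varphi_b^2=\varphi_a^2=1+\varphi_a+\varphi_{a'}$. By \eqref{moments},
\begin{multline*}
\sum_{x,y}m_{xy}\big(\varphi_a(x)-\varphi_b(y)\big)^2\\
=(1+N_{a0}+N_{a'0})+(1+N_{0a}+N_{0a'})-2N_{ab}=0 .
\end{multline*}
\end{proof}

\section{Study of the vacuum row}

\subsection{Separation of the two Kac indices}

For an integer $a$ not divisible by $n$, let $\e_n(a)$ be the sign of $\sin(\pi a/n)$. Let $\{a\}_n$ be the integer strictly between $0$ and $n$ that is congruent to $\pm a$ modulo $2n$. For $\ell$ coprime to $2pq$, put
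\[
\sigma_\ell\lb{r,s}=\lb{\{\ell r\}_p,\{\ell s\}_q},\qquad \e_\ell(\lb{r,s})=\e_p(\ell r)\,\e_q(\ell s).
\]
Applying the automorphism $\zeta_{2pq}\mapsto\zeta_{2pq}^{\,\ell}$ to $N=SNS$ gives $N_{xy}=\e_\ell(x)\e_\ell(y)N_{\sigma_\ell x,\sigma_\ell y}$. Since $N$ is non-negative, we obtain the Galois symmetry and the parity rule of \cite{CG,RTW}:
\begin{equation}\label{galois}
N_{\sigma_\ell x,\sigma_\ell y}=N_{xy},\qquad N_{xy}\ne0\ \Longrightarrow\ \e_\ell(x)=\e_\ell(y).
\end{equation}
Now $\gcd(2p,2q)$ divides $4$. So every unit modulo $2p$ lifts to an integer $\ell\equiv\pm1\pmod{2q}$, and similarly with $p$ and $q$ exchanged. For the same reason
\begin{equation}\label{disjoint}
\Q(\zeta_{2p})\cap\Q(\zeta_{2q})\cap\R=\Q .
\end{equation}

\begin{lemma}\label{separate}
Suppose that $N_{\lb{r,s},\lb{r',s'}}\neq0$. Then $\e_p(\ell r)=\e_p(\ell r')$ for all $\ell$ coprime to $2p$, and $\e_q(\ell s)=\e_q(\ell s')$ for all $\ell$ coprime to $2q$. Moreover
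\begin{align*}
r^2\equiv r'^2\!\!\pmod p,\qquad & s^2\equiv s'^2\!\!\pmod q && \text{in the odd case},\\
r^2\equiv r'^2\!\!\pmod{2p},\qquad & s^2\equiv s'^2\!\!\pmod{2q} && \text{in the even case}.
\end{align*}
In particular, in the even case the two labels have the same parity.
\end{lemma}

\begin{proof}
If $\ell\equiv\pm1\pmod{2q}$, then $\e_q(\ell s)=\e_q(\ell s')$. So the statement on signs follows from \eqref{galois} and the remark above.

Commutation with $D$ gives $q(r^2-r'^2)\equiv p(s^2-s'^2)\pmod{2pq}$, which settles the odd case. In the even case write $p=2p_0$ and $q=2q_0$, so that
\[
q_0(r^2-r'^2)\equiv p_0(s^2-s'^2)\pmod{4p_0q_0}.
\]
Then $p_0$ divides $r^2-r'^2$ and $q_0$ divides $s^2-s'^2$. As $p_0$ is even, $r\equiv r'$ and hence $s\equiv s'\pmod 2$. As $q_0$ is odd, $4q_0$ divides $s^2-s'^2$. Therefore $4p_0$ divides $r^2-r'^2$.
\end{proof}

We now quote the arithmetic result proved by Gannon in \cite[Sect.~3]{G2}.

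\begin{lemma}\label{arith}
Let $n\ge3$ and $0<a<n$. Suppose that $a^2\equiv1\pmod{4n}$ and that $\e_n(\ell a)=\e_n(\ell)$ for all $\ell$ coprime to $2n$. Then $a\in\{1,n-1\}$, or $(n,a)$ is one of $(12,7)$, $(30,11)$, $(30,19)$.
\end{lemma}

\begin{corollary}\label{edge}
Suppose that $N_{xy}\ne0$ or $N_{yx}\ne0$, where $x=\lb{r,s}$ and $y=\lb{r',s'}$.
\begin{itemize}
\item[$(i)$] If $r\in\{1,p-1\}$, then $r'\in\{1,p-1\}$, or $p=12$ and $r'\in\{5,7\}$.
\item[$(ii)$] If $s\in\{1,q-1\}$, then $s'\in\{1,q-1\}$, or $q=30$ and $s'\in\{11,19\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $n$ be $p$ or $q$, and let $a$ be $r'$ or $s'$ accordingly. The case $n=2$ is trivial. The conditions of Lemma \ref{separate} are unchanged when an index is replaced by its complement to $n$. So the sign condition of Lemma \ref{arith} holds for both $a$ and $n-a$. It remains to see that one of these two numbers has square $1$ modulo $4n$.

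If $n$ is odd, we take the one that is odd. If $n\equiv2\pmod4$, then $a$ is odd, so $a^2\equiv1$ modulo both $8$ and $n/2$. If $n\equiv0\pmod 4$, then $a^2\equiv1\pmod{2n}$ and $(n-a)^2-a^2\equiv2n\pmod{4n}$.
\end{proof}

\subsection{The four types}

Note that if $p=12$, then $q/2$ is coprime to $6$. So $q=2$ or $q\ge10$, and $q\ne18,30$. We write $e_x$ for the basis vectors of $\R^\I$.

\begin{proposition}\label{types}
The vacuum row of an invariant $N$ is of exactly one of the following types, and the vacuum column is of the same type.
\begin{itemize}
\item[{\rm(a)}] It is $e_0$, and $q>2$.
\item[{\rm(b)}] We are in the even case, the entry at $J$ is $1$, and every label that occurs has the form $\lb{1,s}$.
\item[{\rm(c)}] $p=12$, $q>2$, and it is $e_0+e_{\lb{7,1}}$.
\item[{\rm(d)}] $p=12$, and it is $e_0+e_{\lb{5,1}}+e_{\lb{7,1}}+e_{\lb{11,1}}$ if $q>2$, or $e_0+e_{\lb{5,1}}$ if $q=2$.
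\end{itemize}
\end{proposition}

\begin{proof}
In the odd case $(1,q-1)\notin K_0$, so Corollary \ref{edge} gives (a). In the even case we use the function
\[
f(y)=\sum_xN_{0x}S_{xy}=\sum_xS_{0x}N_{xy}\ge0,
\]
which vanishes exactly when the column $y$ is zero.

Let first $p\ne12$. By Corollary \ref{edge}, only labels $\lb{1,s}$ occur. If $N_{0J}=1$ we have (b). If $N_{0J}=0$ and $q\ne30$ we have (a). Suppose that $N_{0J}=0$ and $q=30$, and let $\alpha$ and $\beta$ be the entries at $\lb{1,11}$ and $\lb{1,19}$. Then $f\ge0$ reads
\[
\sin\frac{\pi s}{30}+\big(\alpha-(-1)^{s}\beta\big)\sin\frac{11\pi s}{30}\ge0,\qquad 0<s<30 .
\]
The values $s=2$, $4$ and $3$ give $\alpha\ge\beta$, $\alpha\le\beta$ and $\alpha+\beta\le1$ respectively. So $\alpha=\beta=0$, and we have (a).

Let now $p=12$. Only the labels $\lb{r,1}$ with $r=1,5,7,11$ can occur. Assume that $q>2$, and let $\alpha,\beta,\gamma$ be the entries for $r=11,5,7$. Then
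\begin{gather}
f(\lb{r,s})=\frac4{\sqrt{pq}}\,g(r)\sin\frac{\pi s}q,\nonumber\\
g(r)=\big(1-(-1)^r\alpha\big)\sin\frac{\pi r}{12}+\big(\beta-(-1)^r\gamma\big)\sin\frac{5\pi r}{12}\ .\label{g}
\end{gather}
The inequalities $g(2)\ge0$ and $g(4)\ge0$ give $|\beta-\gamma|\le1-\alpha$, and $g(3)\ge0$ gives $\beta+\gamma\le1+\alpha$. So $(\alpha,\beta,\gamma)$ is one of
\[
(0,0,0),\quad(1,0,0),\quad(0,0,1),\quad(1,1,1),\quad(0,1,0).
\]
The first four are the types (a)--(d).

To exclude the last one, let $P$ be the diagonal projection onto the labels with $3\mid r$. By Lemma \ref{separate}, $N$ commutes with $P$, and hence with $SPS$. Here $g(3)=g(9)=0$ and $g(6)=2$. So the column $y=\lb{3,1}$ is zero, and
\[
0=(SPSN)_{0y}=(NSPS)_{0y}=\sum_{x=\lb{6,s}}f(x)S_{xy}\ .
\]
This is impossible, because the sum is non-empty and all its terms are negative.

If $p=12$ and $q=2$, the row is $e_0+\beta e_{\lb{5,1}}$, and $f(\lb{3,1})\ge0$ gives $\beta\le1$. So we have (b) or (d).

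Finally we compare the row and the column. For $q>2$, the sum $\sum_yN_{0y}d_y$ equals $1$ in type (a) and is at least $2$ in type (b). If moreover $p=12$, it equals $2$, $3+\sqrt3$ and $6+2\sqrt3$ in types (b), (c) and (d). For $q=2$, it equals $1$ in type (b) and $3+\sqrt3$ in type (d). Thus, for fixed $(p,q)$, the sum determines the type, and \eqref{index} gives the last assertion.
\end{proof}

\section{Classification of the modular invariants}

We now determine the invariants of each type.

\subsection{Invariants of type (a)}

By \eqref{rowsum}, the positive vector $d$ is fixed by $N$ and by its transpose. So $\|N\|\le1$ by Schur's test. No row or column is zero, hence $N$ is the matrix of a permutation $\rho$ of $\I$. This permutation satisfies $\rho0=0$ and $S_{\rho x,\rho y}=S_{xy}$.

Write $\rho\lb{2,2}=\lb{r',s'}$, so that $[r']_p[s']_q=[2]_p[2]_q$. If $p>3$, then $r'\notin\{1,p-1\}$ by Corollary \ref{edge}, and so $[r']_p\ge[2]_p$. This inequality is trivial if $p=3$. In the same way $[s']_q\ge[2]_q$. Both must be equalities, so $r'\in\{2,p-2\}$ and $s'\in\{2,q-2\}$.

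Hence either $\rho$ fixes $\lb{2,2}$, or we are in the even case with $p\ge8$ and $\rho\lb{2,2}=\lb{p-2,2}$. In the second event we multiply $N$ by the involutive permutation matrix $N(D_{p/2+1},A_{q-1})$. The product is again an invariant of type (a). So we may assume that $\rho$ fixes $\lb{2,2}$.

Let $\rho\lb{r,s}=\lb{r',s'}$. Put $(\xi,\omega)=(\pi r/p,\pi s/q)$ and $(\xi',\omega')=(\pi r'/p,\pi s'/q)$. The rows $0$ and $\lb{2,2}$ of $S$ give
\[
\sin\xi\sin\omega=\sin\xi'\sin\omega',\qquad\cos\xi\cos\omega=\cos\xi'\cos\omega'.
\]
So $\cos(\xi\pm\omega)=\cos(\xi'\pm\omega')$, and $(\xi',\omega')$ is one of
\[
(\xi,\omega),\quad(\pi-\xi,\pi-\omega),\quad(\omega,\xi),\quad(\pi-\omega,\pi-\xi).
\]
In the last two cases the denominators of $r/p$ and $s/q$ divide $\gcd(p,q)$. This forces $(r,s)=(p/2,q/2)$, which is not in $K_0$. Therefore $\rho$ is the identity.

Thus an invariant of type (a) is $N(A_{p-1},A_{q-1})$ or $N(D_{p/2+1},A_{q-1})$.

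\subsection{Invariants of type (b)}

By Lemma \ref{current}, $N$ is supported on pairs of odd labels and is invariant under $J$ on either side. Since $p/2$ is even, each odd label is $\lb{r,s}$ for a unique pair of odd numbers $r<p/2$ and $s<q$. We use these representatives throughout this subsection.

\begin{lemma}\label{rigid}
If $N_{\lb{r,s},\lb{r',s'}}\ne0$, then $r=r'$.
\end{lemma}

\begin{proof}
There is nothing to prove if $p=4$. Let $p\ge8$ and $a=\lb{3,1}$. Equation \eqref{rowsum} for the row $a$ is
\[
\sum_{r',s'}N_{a,\lb{r',s'}}[r']_p[s']_q=[3]_p\sum_sN_{\lb{1,s},0}\,[s]_q\ .
\]
By Corollary \ref{edge}, all the numbers $[s']_q$ and $[s]_q$ that occur are equal to $1$, or to $[11]_{30}$ when $q=30$.

The number $[11]_{30}$ is an algebraic integer strictly between $8$ and $9$, so it is irrational. By \eqref{disjoint}, $1$ and $[11]_{30}$ are then linearly independent over $\Q(\zeta_{2p})\cap\R$. We compare the coefficients of $1$ and use the invariance under $J$. For every $q$ this gives
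\[
\sum_{r'}N_{a,\lb{r',1}}[r']_p=[3]_p\ .
\]
The term $r'=1$ is absent, because $N_{a0}=0$. Since $[r']_p$ is strictly increasing, $N_{aa}=1$.

Neither $\lb{3,1}$ nor $\lb{5,1}$ has the form $\lb{1,s}$, so Lemma \ref{variance} applies. It gives $\cos(2\pi r/p)=\cos(2\pi r'/p)$, that is, $r=r'$.
\end{proof}

For odd $r<p/2$, define a square matrix $M^r$ of size $q-1$ as follows. If $s$ and $s'$ are odd, put $M^r_{ss'}=N_{\lb{r,s},\lb{r,s'}}$. Let all other entries be zero.

By Lemma \ref{rigid}, the entry $(\lb{r,s},\lb{1,s'})$ of $NS=SN$, divided by $2S^{(p)}_{r1}$, is
\[
(M^rS^{(q)})_{ss'}=(S^{(q)}M^1)_{ss'},\qquad s,s'\ \text{odd}.
\]
If $s$ or $s'$ is even, both sides vanish, by \eqref{flip} and the invariance under $J$. So $M^r=S^{(q)}M^1S^{(q)}$ for every $r$, including $r=1$. Thus all the $M^r$ equal a single matrix $M$, which commutes with $S^{(q)}$.

If $M_{ss'}\ne0$, then $s^2\equiv s'^2$ modulo $8$ and, by Lemma \ref{separate}, modulo $q/2$. Hence $s^2\equiv s'^2\pmod{4q}$. Also $M_{11}=M_{1,q-1}=1$. By the theorem of \cite{CIZ}, $M=Z^G$, where $G=A_1$ if $q=2$, and $G$ is $D_{q/2+1}$, $E_7$ or $E_8$ otherwise.

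Thus an invariant of type (b) is $N(A_{p-1},G)$ for one of these diagrams.

\subsection{Invariants of types (c) and (d)}

Here $p=12$. Table \ref{list} contains one invariant of each of the types (c) and (d) whenever that type is defined. It therefore suffices to show that $N$ is determined by its type.

The vacuum row and column coincide. So for $q>2$, the row and the column $\lb{r,s}$ vanish exactly when $g(r)=0$ in \eqref{g}. The non-zero rows and columns are thus those with
\begin{equation}\label{support}
r\in\{1,4,5,7,8,11\}\ \text{ in type (c)},\qquad r\in\{1,5,7,11\}\ \text{ in type (d)}.
\end{equation}
The second statement also holds for $q=2$, since then $f(\lb{3,1})=0$.

For $r=5,7,11$, choose $\ell\equiv r\pmod{24}$ with $\ell\equiv\pm1\pmod{2q}$. Then $\sigma_\ell0=\lb{r,1}$, and by \eqref{galois} the vacuum row determines the row $\lb{r,1}$. So all the rows $\lb{r,1}$ are known. This finishes the case $q=2$, and we assume $q\ge10$.

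\begin{lemma}\label{rigid2}
If $N_{\lb{r,s},\lb{r',s'}}\ne0$, then $s'\in\{s,q-s\}$.
\end{lemma}

\begin{proof}
Let $a=\lb{1,3}$. Put $\kappa=1$ in type (c) and $\kappa=2$ in type (d). By Corollary \ref{edge}, the labels in the row $a$ can be written as $\lb{1,s'}$ or $\lb{5,s'}$, with $s'$ odd and $s'\notin\{1,q-1\}$. The right hand side of \eqref{rowsum} for this row is $\kappa\,[3]_q(1+[5]_{12})$.

By \eqref{disjoint}, the numbers $1$ and $[5]_{12}=2+\sqrt3$ are linearly independent over $\Q(\zeta_{2q})\cap\R$. Hence
\begin{equation}\label{row13}
\sum_{s'}N_{a,\lb{1,s'}}[s']_q=\kappa\,[3]_q\ .
\end{equation}
Here $[s']_q\ge[3]_q$, with equality only for $s'\in\{3,q-3\}$. Note also that $\lb{1,3}$ and $\lb{1,5}$ do not occur in the vacuum row or column, as Lemma \ref{variance} requires.

In type (d), the row is invariant under $s'\mapsto q-s'$ by Lemma \ref{current}. If only $s'=q/2$ occurred in \eqref{row13}, we would have $2\sin(3\pi/q)\in\{1,2\}$. This means $q=18$ or $q=6$, and both are excluded when $p=12$. So some pair $s'\ne q-s'$ occurs, and \eqref{row13} forces $N_{aa}=1$.

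In type (c), equation \eqref{row13} gives $N_{aa}=1$ or $N_{a,Ja}=1$. Suppose that $N_{a,Ja}=1$. By \eqref{support}, the row $x=\lb{4,2}$ contains some label $y$, which is even by Lemma \ref{separate}. Lemma \ref{variance} gives
\[
1+2\cos(4\pi/q)=\varphi_a(x)=-\varphi_a(y)\le1 .
\]
This is false for $q\ge10$.

So $N_{aa}=1$ in both types, and Lemma \ref{variance} gives $\cos(2\pi s/q)=\cos(2\pi s'/q)$.
\end{proof}

By Lemma \ref{rigid2}, $N$ commutes with the diagonal matrix $\varphi_{\lb{1,3}}$. It therefore commutes with the symmetric matrix $W=S\varphi_{\lb{1,3}}S$. The addition formula for sines gives
\[
We_{\lb{r,s}}=e_{\lb{r,s-2}}+e_{\lb{r,s}}+e_{\lb{r,s+2}},\qquad 1\le s\le q-3,
\]
where $e_{\lb{r,0}}=0$ and $e_{\lb{r,-1}}=-e_{\lb{r,1}}$. By induction on $s$, all rows of $N$ are determined by the rows $\lb{r,1}$ and $\lb{r,2}$.

By \eqref{support}, it only remains to find the rows $u=\lb{4,2}$ and $v=\lb{8,2}$ in type (c). By \eqref{support} and Lemmas \ref{separate} and \ref{rigid2}, the rows and the columns $u$ and $v$ are supported in $\{u,v\}$. Let $y\in\{u,v\}$. The row $w=\lb{2,2}$ is zero, so
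\[
0=(NS)_{wy}=S_{wu}N_{uy}+S_{wv}N_{vy}.
\]
As $S_{wu}=-S_{wv}\ne0$, we get $N_{uy}=N_{vy}$. Next, $g(4)=g(8)=\sqrt3$ gives $f(y)=2S_{0y}$, while $S_{0u}=S_{0v}$. Hence $N_{uy}+N_{vy}=2$, and all four entries equal $1$. So $N$ is determined by its type.

\subsection{The list of invariants}

Lemmas \ref{shuffle} and \ref{exist}, Proposition \ref{types} and the three preceding subsections prove the following.

\begin{theorem}\label{main}
Let $SM(p,q)$ be any $N=1$ superconformal minimal model. Its invariants are exactly the matrices $N(G_1,G_2)$ with $(G_1,G_2)$ in Table \ref{list}, and these are pairwise distinct. In particular, for odd $p$ and $q$ the identity is the only invariant.
\end{theorem}

\subsection{The Ramond sector}

So far the Ramond sector has played no part. For $(r,s)\in K_1$, let
\[
\hat\chi_{r,s}=\frac{\eta(2\tau)}{\eta(\tau)^2}\,\vartheta_{r,s}
\]
be the Ramond character, normalised to have leading coefficient $1$. If $Z_{NS}=\sum N_{xy}\chi_x\overline{\chi_y}$, the Ramond partition function is $Z_R(\tau)=Z_{NS}(1-1/\tau)$.

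\begin{corollary}
For every invariant $N=N(G_1,G_2)$ we have
\[
Z_R=\sum_{(r,s),(r',s')\in K_1}Z^{G_1}_{rr'}Z^{G_2}_{ss'}\;\hat\chi_{r,s}\,\overline{\hat\chi_{r',s'}}\ .
\]
In particular, $Z_R$ has non-negative integer coefficients.
\end{corollary}

\begin{proof}
Put $Z=Z^{G_1}\otimes Z^{G_2}$, so that $Z_{NS}=\frac12\sum_{x,y\in K_0}Z_{xy}\chi_x\overline{\chi_y}$. For $(r,s)\in K_0$, let
\[
\psi_{r,s}(\tau)=(-1)^{(r-s)/2}\,e^{-2\pi i(h_{r,s}-c/24)}\,\chi_{r,s}(\tau+1).
\]
Non-zero entries of $Z$ have $r^2\equiv r'^2\pmod{4p}$ and $s^2\equiv s'^2\pmod{4q}$. So \eqref{weights} gives $Z_{NS}(\tau+1)=\frac12\sum Z_{xy}\psi_x\overline{\psi_y}$. By Poisson summation,
\begin{gather*}
\psi_{x}(-1/\tau)=\sqrt2\sum_{x'\in K_1}\Sigma^t_{xx'}\,\hat\chi_{x'}(\tau),\\
\Sigma^t_{(r,s),(r',s')}=\frac2{\sqrt{pq}}\sin\frac{\pi trr'}p\sin\frac{\pi tss'}q\ .
\end{gather*}
We may take $t$ odd. Indeed, in the odd case the substitution $t\mapsto t+pq$ multiplies the right hand side by $(-1)^r$, and this sign cancels in the sum.

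Then $\Sigma^t$ is a Galois conjugate of $\pm\Sigma$, so it is orthogonal and commutes with $Z$. The vector $\hat\chi$, extended by zero to $K$, is $F$-invariant. Hence $\Sigma^t\hat\chi$ is supported in $K_0$, and the formula follows.
\end{proof}

\section{Two-dimensional superconformal nets with $c<3/2$}

\subsection{Nets and $Q$-systems}

For $m\ge3$, let $\SVir_m$ be the super-Virasoro net with central charge $c_m=\frac32-\frac{12}{m(m+2)}$. Its Bose subnet $\SVir^0_m$ is the coset net of $SU(2)_m\subset SU(2)_{m-2}\otimes SU(2)_2$, and it is completely rational \cite{CKL,X1,X2}.

Let $\SU_n$ be the category of sectors of $SU(2)_{n-2}$, with simple objects labelled $1,\dots,n-1$. By \cite{X1,X2} and the coset formula of \cite{FFRS}, the sectors of $\SVir^0_m$ form the category of local modules over $(1,1,1)\oplus(m-1,3,m+1)$ in $\SU_m\boxtimes\SU_4\boxtimes\SU_{m+2}^\rev$. The Neveu-Schwarz sectors are induced from the objects $(r,1,s)$ with $r\equiv s\pmod2$, and induction is braided and fully faithful on these objects.

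We therefore identify the category $\NS_m$ of Neveu-Schwarz sectors with the subcategory of
\[
\C_m=\SU_m\boxtimes\SU_{m+2}^\rev
\]
spanned by $K_0$. The odd part of $\SVir_m$ is the fermion $\psi=(m-1,m+1)$. Fusion with $\psi$ is the flip $F$, and the monodromy of $\psi$ with $(r,s)$ is $(-1)^{r-s}$. The $\mu$-index of $\SVir_m^0$ is $\dim\C_m$.

A \emph{two-dimensional superconformal net} $\B$ is an irreducible graded-local extension of the graded tensor product of a left net $\SVir_m$ and a right net $\SVir_{m'}$. Its Bose part $\B_b$ is a local extension of $\SVir^0_m\otimes\SVir^0_{m'}$, and it has finite index \cite{KL1}. So it is given by a connected commutative $Q$-system \cite{LR,BKL}
\[
\Theta\in\NS_m\boxtimes\NS_{m'}^\rev,\qquad \psi\boxtimes\psi\subset\Theta .
\]
The net $\B$ is recovered from $\B_b$ as the crossed product by the sector induced from $\psi\boxtimes1$. We take this description as the definition. Two nets are isomorphic if their $Q$-systems are.

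The $\mu$-index of $\B_b$ is $\dim\C_m\dim\C_{m'}/d(\Theta)^2$. It is at least $4$, because $\B_b$ has a fermionic sector. We call $\B$ \emph{complete} if it equals $4$. This is the graded version of the condition $\mu=1$, which characterises modular invariance for local nets \cite{BKL}.

Let $\Theta_{xy}$ be the multiplicity of $x\boxtimes y$ in $\Theta$. The \emph{coupling matrix} of $\B$ is
\[
N_{\lb x,\lb y}=\Theta_{xy}+\Theta_{x,Fy}\ .
\]
It is well defined, since $\psi\boxtimes\psi\subset\Theta$. All components of $\Theta$ have trivial twist, while $y$ and $Fy$ have opposite twists. So $N$ determines every $\Theta_{xy}$.

We shall use the following known results. In them, and below, ``algebra'' means connected commutative $Q$-system. By \cite{CGGH}, this is the same as a connected \'etale algebra.

\begin{enumerate}
\item Let $A$ be an algebra in a unitary modular category $\D$. The local $A$-modules form a modular category $\D^0_A$ of dimension $\dim\D/d(A)^2$, with the same central charge modulo $8$. Algebras in $\D_A^0$ correspond to algebras in $\D$ containing $A$ \cite[Sect.~3]{DMNO}. The algebra $A$ is called Lagrangian if $d(A)^2=\dim\D$.

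\item The multiplicity matrix of a Lagrangian algebra in $\C\boxtimes\C^\rev$ commutes with the $S$ and $T$ matrices of $\C$ \cite{BKL}. Such algebras correspond to indecomposable module categories over $\C$ \cite{DMNO}. For $\C=\SU_n$ there is, up to isomorphism, exactly one of them for each diagram $G$ with Coxeter number $n$. We denote it by $L(G)$. Its matrix is $Z^G$ \cite{Os,BEK}.

\item A unitary modular category of dimension $4$ with an invertible fermion $\psi$ of order two has central charge in $\frac12\Z$. If the central charge is $0$ modulo $8$, the category is the toric code. Its simple objects are then $1,\psi,e,\psi e$, where $e$ and $\psi e$ are invertible bosons of order two that have monodromy $-1$ with $\psi$ \cite{Ki}.
\end{enumerate}

\subsection{The coupling matrix of a complete net}

\begin{proposition}\label{coupling}
If $\B$ is complete, then $m=m'$, and the coupling matrix of $\B$ is an invariant of $SM(m,m+2)$.
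\end{proposition}

\begin{proof}
Regard $\Theta$ as an algebra in $\C_m\boxtimes\C_{m'}^\rev$. Its category of local modules has dimension $4$ and contains the fermion induced from $\psi\boxtimes1$. The central charge of $\C_m$ is $-12/m(m+2)$. So by (1) and (3),
\[
\frac{12}{m(m+2)}-\frac{12}{m'(m'+2)}\in\frac12\Z .
\]
The numbers $12/m(m+2)$ are $\frac45,\frac12,\frac{12}{35},\frac14,\dots$, and no two of them differ by $\frac12$. Hence $m=m'$, and the local modules form the toric code.

Let $L=\Theta\oplus e$ be one of the two resulting Lagrangian algebras, and let $Z$ be its multiplicity matrix. The components of $e$ have monodromy $-1$ with $\psi\boxtimes1$, so $Z_{xy}=\Theta_{xy}$ for $x,y\in K_0$. Since $\psi\boxtimes\psi\subset L$, the matrix $Z$ commutes with $(-1)^{r-s}$ and with $F$. So it preserves the space $\mathcal V$ of Lemma \ref{exist}, and its restriction is $N$. By (2), $N$ commutes with $S$ and $D$. Finally $N_{00}=1$, because $\psi$ has twist $-1$.
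\end{proof}

\subsection{Existence and uniqueness}

Let $\{p,q\}=\{m,m+2\}$, named as in Section 2. Let $\C^1$ and $\C^2$ be the factors of $\C_m$ with $n=p$ and $n=q$. We regroup
\[
\C_m\boxtimes\C_m^\rev=\mathcal Z_1\boxtimes\mathcal Z_2,\qquad\mathcal Z_i=\C^i\boxtimes(\C^i)^\rev .
\]
For a pair $(G_1,G_2)$ in Table \ref{list}, let $\Theta(G_1,G_2)$ be the subalgebra of $L(G_1)\boxtimes L(G_2)$ formed by the components with labels in $K_0$.

The matrix $Z^{G_1}$ has non-zero entries at even labels, so this subalgebra has index $2$. It contains $\psi\boxtimes\psi$, because $Z^G_{n-1,n-1}=1$ for all $G$. So it defines a complete net, whose coupling matrix is $N(G_1,G_2)$.

\begin{proposition}\label{unique}
If the coupling matrix of a complete net is $N(G_1,G_2)$, then $\Theta\cong\Theta(G_1,G_2)$.
\end{proposition}

\begin{proof}
The two algebras have the same multiplicities. Let $\Theta_i$ be the subalgebra of $\Theta$ formed by the components in $\mathcal Z_i$. Its multiplicity matrix is the part of $Z^{G_i}$ with odd labels. Multiplication embeds $\Theta_1\boxtimes\Theta_2$ in $\Theta$, since a connected \'etale algebra is simple. We have $d(\Theta)=\frac12\dim\C^1\dim\C^2$ and $d(\Theta_1)=\frac12\dim\C^1$. Let $\D_i$ be the category of local $\Theta_i$-modules in $\mathcal Z_i$.

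Suppose first that $G_2=A_{q-1}$. Then $d(\Theta_2)=\frac12\dim\C^2$. So $\Theta$ is an algebra of dimension $2$ in $\D_1\boxtimes\D_2$, of the form $1\oplus(e_1\boxtimes e_2)$ with $e_1$ and $e_2$ invertible. Both $e_i$ consist of even labels, so they are non-trivial, of order two.

The object $e_2$ contains the component with $s=s'=2$, whose twist is $1$. So $e_2$ is a boson, and hence so is $e_1$. Each $\Theta_i\oplus e_i$ is therefore a Lagrangian algebra, say $L(G_i')$. The algebra structure on $1\oplus(e_1\boxtimes e_2)$ is unique, so $\Theta\cong\Theta(G_1',G_2')$.

Now $Z^{G_2'}$ has non-zero entries at even labels and $4\nmid q$, so $G_2'=A_{q-1}$. Then $(G_1',G_2')$ is in Table \ref{list}, and $G_1'=G_1$ by Lemma \ref{exist}.

Suppose next that $G_2\ne A_{q-1}$. We are then in the even case, and $G_1$ is $A_{p-1}$ or $E_6$. Here $Z^{G_2}$ has only odd labels. So $\Theta_2$ is Lagrangian, and $\Theta_2\cong L(G_2)$ by (2). Comparing dimensions, we get $\Theta=\Theta_1\boxtimes\Theta_2$.

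The category $\D_1$ has dimension $4$ and central charge $0$. It contains the fermion induced from the object $(r,r')=(p-1,1)$, so it is the toric code. Hence $\Theta_1$ is the part with odd labels of two Lagrangian algebras. Their matrices differ by the substitution $r\mapsto p-r$ on even labels, and on odd labels they agree with $Z^{G_1}$.

By the list in Section 2.2, one of these two matrices is $Z^{G_1}$. So $\Theta_1$ is isomorphic to the part of $L(G_1)$ with odd labels, and $\Theta\cong\Theta(G_1,G_2)$.
\end{proof}

Combining Theorem \ref{main} with Propositions \ref{coupling} and \ref{unique}, we arrive at the classification.

\begin{theorem}\label{nets}
A complete two-dimensional superconformal net with central charges $0<c_L,c_R<3/2$ has $c_L=c_R=c_m$ for some $m\ge3$. For each $m$, the coupling matrix is a bijection from the isomorphism classes of such nets onto the entries of Table \ref{list} with $\{p,q\}=\{m,m+2\}$. The number of classes is
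\begin{enumerate}
\item one, if $m$ is odd;
\item two, if $m=4$;
\item five, if $m=10$ or $12$;
\item four, if $m=16$, $18$, $28$ or $30$;
\item three, for every other even $m$.
\end{enumerate}
\end{theorem}

\section{Outlook}

For the non-unitary models we have classified partition functions only. We expect each of them to be realised by a unique full theory, obtained from the algebras above by a Galois conjugation, but we have not proved this.

In the unitary case two further questions remain. One may drop completeness, as is done for $c<1$ in \cite{KL2}. One may also drop the condition $\psi\boxtimes\psi\subset\Theta$, which amounts to keeping the Bose subnets but not the pairing of the two supercurrents. The lists in \cite{GW} indicate that further exceptional cases then appear at $m=10$ and $m=12$.

\begin{thebibliography}{99}
\small

\bibitem{BG} E. Beltaos, T. Gannon, \emph{The $W_N$ minimal model classification}, Commun. Math. Phys. {\bf 312} (2012), 337--360.

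\bibitem{BKL} M. Bischoff, Y. Kawahigashi, R. Longo, \emph{Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case}, Doc. Math. {\bf 20} (2015), 1137--1184.

\bibitem{BEK} J. B\"ockenhauer, D. E. Evans, Y. Kawahigashi, \emph{Chiral structure of modular invariants for subfactors}, Commun. Math. Phys. {\bf 210} (2000), 733--784.

\bibitem{Ca} A. Cappelli, \emph{Modular invariant partition functions of superconformal theories}, Phys. Lett. B {\bf 185} (1987), 82--88.

\bibitem{CIZ} A. Cappelli, C. Itzykson, J.-B. Zuber, \emph{The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories}, Commun. Math. Phys. {\bf 113} (1987), 1--26.

\bibitem{CGGH} S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, \emph{Haploid algebras in $C^*$-tensor categories and the Schellekens list}, Commun. Math. Phys. {\bf 402} (2023), 169--212.

\bibitem{CKL} S. Carpi, Y. Kawahigashi, R. Longo, \emph{Structure and classification of superconformal nets}, Ann. Henri Poincar\'e {\bf 9} (2008), 1069--1121.

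\bibitem{CG} A. Coste, T. Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B {\bf 323} (1994), 316--321.

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. {\bf 677} (2013), 135--177.

\bibitem{EH} W. Eholzer, R. H\"ubel, \emph{Fusion algebras of fermionic rational conformal field theories via a generalized Verlinde formula}, Nucl. Phys. B {\bf 414} (1994), 348--378.

\bibitem{FFRS} J. Fr\"ohlich, J. Fuchs, I. Runkel, C. Schweigert, \emph{Correspondences of ribbon categories}, Adv. Math. {\bf 199} (2006), 192--329.

\bibitem{G2} T. Gannon, \emph{The Cappelli-Itzykson-Zuber A-D-E classification}, Rev. Math. Phys. {\bf 12} (2000), 739--748; arXiv:math/9902064.

\bibitem{G3} T. Gannon, \emph{Comments on nonunitary conformal field theories}, Nucl. Phys. B {\bf 670} (2003), 335--358.

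\bibitem{GW} T. Gannon, M. A. Walton, \emph{On the classification of diagonal coset modular invariants}, Commun. Math. Phys. {\bf 173} (1995), 175--197.

\bibitem{Ka} D. Kastor, \emph{Modular invariance in superconformal models}, Nucl. Phys. B {\bf 280} (1987), 304--318.

\bibitem{KL1} Y. Kawahigashi, R. Longo, \emph{Classification of local conformal nets. Case $c<1$}, Ann. of Math. {\bf 160} (2004), 493--522.

\bibitem{KL2} Y. Kawahigashi, R. Longo, \emph{Classification of two-dimensional local conformal nets with $c<1$ and 2-cohomology vanishing for tensor categories}, Commun. Math. Phys. {\bf 244} (2004), 63--97.

\bibitem{Ki} A. Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Phys. {\bf 321} (2006), 2--111.

\bibitem{LS} K. Lee, K. Sun, \emph{Hecke relations among 2d fermionic RCFTs}, arXiv:2211.15304.

\bibitem{LR} R. Longo, K.-H. Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. {\bf 7} (1995), 567--597.

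\bibitem{Os} V. Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups {\bf 8} (2003), 177--206.

\bibitem{RTW} P. Ruelle, E. Thiran, J. Weyers, \emph{Implications of an arithmetical symmetry of the commutant for modular invariants}, Nucl. Phys. B {\bf 402} (1993), 693--708.

\bibitem{X1} F. Xu, \emph{Algebraic coset conformal field theories}, Commun. Math. Phys. {\bf 211} (2000), 1--43.

\bibitem{X2} F. Xu, \emph{Algebraic coset conformal field theories II}, Publ. RIMS {\bf 35} (1999), 795--824.

\end{thebibliography}

\end{document}
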